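\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\sV}{\mathsf V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
\newcommand{\se}{\mathsf e}
\newcommand{\fn}{\mathfrak n}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\jr}{\langle r\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
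\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Threshold transitions for the negative hydrogen ion]
{Threshold transitions for the negative hydrogen ion\\ and the Gailitis--Damburg law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scattering of an electron by a hydrogen atom, described by the full two-electron Coulomb Hamiltonian, at energies just below an excited level of the atom. In each symmetry sector a finite matrix decides between two regimes. Either the total scattering phase converges at the threshold, or the phase, with a jump by $\pi$ added at each embedded eigenvalue, diverges logarithmically. We find the rate of divergence with a bounded remainder and show that this regime occurs below every excited level. Below the first one, the transition takes place between the angular momenta $2$ and $3$. For the angular momenta $0$, $1$ and $2$ we prove that the resonance energies are asymptotically geometric, with the ratios predicted by Gailitis and Damburg in 1963.
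\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and state of the art}
Every excited level of hydrogen contains states of both parities. An excited atom can therefore carry a permanent dipole moment, and a distant electron feels a potential of order $r^{-2}$, which competes on equal terms with the centrifugal repulsion. Gailitis and Damburg \cite{GD63}, building on Seaton \cite{Se61}, predicted that whenever the attraction wins, the ion $\mathrm H^-$ has an infinite series of resonances just below the excited level. The scattering phase rises by $\pi$ at each of them, and their distances to the level decrease geometrically. The first members of these series have been observed \cite{Sc64,A97}, and the law is a standard part of atomic collision theory \cite{GFS79}.

The derivations known to us replace the Hamiltonian by a simpler operator. Either one keeps finitely many atomic states and truncates the interaction, or one removes the open channels by Feshbach's projection \cite{F62,HOS62} and finds infinitely many eigenvalues of the projected operator \cite{TW65}. For the two-electron Schr\"odinger operator itself the prediction has, to our knowledge, remained unproved.

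The rigorous literature covers neighbouring questions. The ion has exactly one discrete eigenvalue \cite{H77}, and its bound states of unnatural parity are counted in \cite{GP83}. Embedded eigenvalues can accumulate only at thresholds \cite{BC71,PSS81}. Resonances of atoms are constructed in \cite{Si73} when the repulsion of the electrons is a small perturbation, which is not the case here. Skibsted and Wang found the threshold oscillations for one particle in a supercritical inverse-square potential \cite{SW11}. Their monograph \cite{SW24}, the closest work to ours, develops a general theory of two-cluster thresholds by a Feshbach--Grushin reduction, with emphasis on threshold states and on energies just above the threshold. A geometric law of the same type is proved for zero-range models of the Efimov effect in \cite{FFT23,BFT26}, where the threshold is the bottom of the essential spectrum.

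Our starting point is the mechanism found by Krej\v{c}i\v{r}\'ik, Lotoreichik and Ourmi\`eres-Bonafos \cite{KLO19} for conical layers threaded by an Aharonov--Bohm flux. There the geometry and the flux produce inverse-square potentials of opposite signs in the lowest transverse mode. Bracketing and the estimate of Kirsch and Simon \cite{KS88} count the eigenvalues up to a bounded error, and Hardy's inequality governs the other side of the transition. In our problem the states of the excited atom replace the transverse mode, the dipole replaces the geometry, and the angular momentum replaces the flux.

The new difficulty is that the threshold lies inside the continuous spectrum, where the min-max principle gives no information. We express the phase as an average of counting functions, in the manner of Pushnitski's formula for the spectral shift function \cite{P98}; see \cite{FR04} for its use at Landau levels. A form of Wigner's causality bound \cite{W55} makes these counting functions monotone in the energy. The bounded remainder then shows that an explicit sequence of quasimodes accounts for all but finitely many of their jumps.

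\subsection{The two-electron Hamiltonian and its scattering matrix}
We use Rydberg units and take the nucleus to be infinitely heavy. The Hamiltonian is
\[
H:=h\otimes1+1\otimes h+V,\qquad h:=-\Delta-\frac2{|x|},\qquad V(x,y):=\frac2{|x-y|},
\]
with domain $H^2(\R^6)$. The levels of $h$ are $E_\nu:=-\nu^{-2}$, $\nu\ge1$.

Let $(\sP\Psi)(x,y):=\Psi(y,x)$. A \emph{sector} $\cH\subset L^2(\R^6)$ consists of the functions with a given total angular momentum $L$, vanishing third component of the angular momentum, a given parity, and $\sP\Psi=\sigma\Psi$ for a given $\sigma=\pm1$. Other values of the third component give unitarily equivalent operators. We fix a sector and write $H$ also for the restriction to it. Everything commutes with complex conjugation, so we use real spaces and complexify when needed.

Let $\mathcal C_\nu\subset L^2(\R^3\times\mathbb S^2)$ be the finite-dimensional space of functions $\Phi(x,\omega)$ that have the angular momentum and parity of the sector and satisfy $h\Phi(\cdot,\omega)=E_\nu\Phi(\cdot,\omega)$. We choose real orthonormal bases of these spaces, made of \emph{channel functions} $\Phi_a\in\mathcal C_{\nu_a}$ with $-\Delta_\omega\Phi_a=\ell_a(\ell_a+1)\Phi_a$. For finitely many radial functions $f=(f_a)$ we put
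\[
(J_0f)(x,r\omega):=\frac1r\sum_a\Phi_a(x,\omega)f_a(r),\qquad J:=\frac{1+\sigma\sP}{\sqrt2}J_0 .
\]
The \emph{dipole matrix} $D_\nu$ is the compression of $-\Delta_\omega+2x\cdot\omega$ to $\mathcal C_\nu$.

Fix $n\ge2$ and write $E:=E_n$. If $d_j$ are the eigenvalues of $D_n$, repeated according to multiplicity, we set
\[
s:=\sum_{d_j<-1/4}\sqrt{-d_j-1/4}.
\]
The channels with $\nu_a<n$ are called \emph{open}, and $m$ is their number. For $\lm>E_{n-1}$, let $\se(r,\lm)$ be the diagonal $m\times m$ matrix with entries
\[
k_a^{-1/2}e^{i(k_ar-\pi\ell_a/2)},\qquad k_a:=\sqrt{\lm-E_{\nu_a}}.
\]
Let $\chi$ be a smooth function equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$.

\begin{dfn}\label{def:S}
Let $E_{n-1}<\lm<E$. A \emph{scattering state} with amplitudes $c_\pm\in\mathbb C^m$ is a distributional solution of $H\Psi=\lm\Psi$ such that
\[
\Psi-J\big(\chi(\se c_+-\bar\se c_-)\big)\in\cH .
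\]
The \emph{scattering matrix} $S(\lm)$ is the map $c_-\mapsto c_+$.
\end{dfn}

If $m=1$, then $S=e^{2i\delta}$, where $\delta$ is the usual phase shift, and the partial cross section is proportional to $\sin^2\delta$. If $m=0$, we put $\det S=1$.

\subsection{Main results}
The first theorem describes the transition at every excited level.

\begin{thm}\label{thm:log}
Fix a sector and $n\ge2$. There is an interval $I=[\lm_*,E)$ on which $S(\lm)$ is well defined and unitary, and on which $\det S=e^{2i\delta}$ with a continuous real function $\delta$. For $\lm\in I$, the number $\cN(\lm)$ of eigenvalues of $H$ in $[\lm_*,\lm)$, counted with multiplicity, is finite. Put
\[
\Xi(\lm):=\delta(\lm)+\pi\cN(\lm).
\]
\begin{enumerate}
\item[(i)] If $s=0$, then $\cN$ is bounded and $\delta(\lm)$ has a finite limit as $\lm\to E-$.
\item[(ii)] If $s>0$, then
\[
\Xi(\lm)=\frac s2\,|\ln(E-\lm)|+O(1),\qquad\lm\to E-.
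\]
\end{enumerate}
\end{thm}

A resonance raises $\delta$ by $\pi$. An embedded eigenvalue is a resonance of zero width, which $S$ does not detect. Thus $\Xi/\pi$ counts both. The next statement, a classical computation \cite{Se61,GD63}, says which regime occurs.

\begin{prop}\label{prop:dipole}
\begin{enumerate}
\item[(i)] For every $n\ge2$ we have $s>0$ if $L=0$ and the parity is even, and $s=0$ if $L$ is large.
\item[(ii)] Let $n=2$ and let the parity be $(-1)^L$. Then $m=1$. If $L\ge3$, then $s=0$. If $L\le2$, then one eigenvalue of $D_2$ equals $-1/4-s^2$, where
\[
s^2=\sqrt{(2L+1)^2+36}-L(L+1)-\tfrac54>0,
\]
and the other eigenvalues are at least $2$.
\end{enumerate}
\end{prop}

The second theorem determines the oscillating term in $\Xi$. For $\mu\in(0,1]$, let $\Theta_\mu(X)$ be the continuous branch of $\arctan(\mu\tan X)$ that vanishes at $0$. As $\mu\to0$ it tends, away from the jumps, to the staircase $\Theta_0(X):=\pi\lfloor X/\pi+1/2\rfloor$.

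\begin{thm}[Gailitis--Damburg law]\label{thm:GD}
Let $n=2$, $L\in\{0,1,2\}$ and $\sigma=\pm1$, and let the parity be $(-1)^L$. There are $\mu\in[0,1]$ and $\delta_*,X_*\in\R$ such that the following holds with
\[
X(\lm):=\frac s2\,|\ln(E_2-\lm)|+X_* .
\]
For every $\eps>0$ and all $\lm<E_2$ close enough to $E_2$,
\begin{equation}\label{eq:GD}
\Theta_\mu(X(\lm)-\eps)-\eps\le\Xi(\lm)-\delta_*\le\Theta_\mu(X(\lm)+\eps)+\eps .
\end{equation}
If $\mu>0$, then $H$ has only finitely many eigenvalues in $I$.
\end{thm}

For $\mu>0$ this says that $\delta(\lm)=\mathrm{const}+\Theta_\mu(X(\lm))+o(1)$. For $\mu=0$ the resonances become narrow compared with their distance to the threshold. Their positions obey the same law in both cases.

\begin{cor}\label{cor:ratio}
In the setting of Theorem~\ref{thm:GD}, let $\theta\in\R$, and if $\mu=0$ assume that $\theta-\delta_*\notin\pi\Z$. Put $\lm_j:=\inf\{\lm\in I:\Xi(\lm)\ge\theta+\pi j\}$. For large $j$, either $\delta(\lm_j)\in\theta+\pi\Z$ or $\lm_j$ is an eigenvalue of $H$. Moreover, there is $c_\theta>0$ such that
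\[
E_2-\lm_j=c_\theta\,e^{-2\pi j/s}(1+o(1)),\qquad j\to\infty .
\]
\end{cor}

The ratios $e^{2\pi/s}$ are approximately $17.4$, $29.3$ and $4422$ for $L=0$, $1$ and $2$.

We point out what is not proved. We do not decide whether $\mu>0$, as the observed widths suggest, and so we do not exclude that some of the resonances are embedded eigenvalues. The statements above hold in either case. Resonances are understood in the sense of the phase, and we do not locate poles of an analytic continuation. The motion of the nucleus and relativistic corrections are not included.

\subsection{Structure of the paper}
Section~\ref{sec:red} reduces the scattering problem, without approximation, to a self-adjoint family acting in the closed channels. In Section~\ref{sec:phase} we count the negative eigenvalues of this family and obtain Theorem~\ref{thm:log}. Theorem~\ref{thm:GD} and Corollary~\ref{cor:ratio} are proved in Section~\ref{sec:geom}. Appendix~\ref{app:open} treats the open channels, and Appendix~\ref{app:dipole} contains the proof of Proposition~\ref{prop:dipole}.

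\section{Reduction to the closed channels}\label{sec:red}

We write $\jr:=(1+r^2)^{1/2}$ and $\|f\|_\beta:=\|\jr^\beta f\|$, and $L^2_\beta$ denotes the corresponding space. An operator $W$ on radial functions is \emph{localised} if $e^{cr}We^{cr}$ is bounded for some $c>0$. Positive constants $c$ may change from line to line.

\subsection{A radial system}
Choose $\nu_*\ge n$ such that $2E_{\nu_*+1}>E$. For $n=2$ we take $\nu_*=2$, which is possible because $-2/9>-1/4$. Let $\cK$ be the space of square-integrable vector functions $f=(f_a)$ on $\R_+$, indexed by the channels with $\nu_a\le\nu_*$.

\begin{prop}\label{prop:radial}
There are a Hilbert space $\cF$ and a finite symmetric matrix $H_{\rm fin}$ such that $H\oplus H_{\rm fin}$ is unitarily equivalent to an operator
\[
\widehat H=\begin{pmatrix}T&Z^*\\ Z&H_\cF\end{pmatrix}\quad\text{in }\cK\oplus\cF
\]
with the following properties.
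\begin{enumerate}
\item[(a)] $T=-\partial_r^2+\diag(E_{\nu_a})+\sV(r)+W$, with the regular boundary condition at $0$, where $W$ is localised. The matrix $\sV(r)-\diag(\ell_a(\ell_a+1)r^{-2}-2r^{-1})$ is bounded. For $r\ge1$, $\sV$ is a polynomial in $1/r$, up to an error that decays exponentially with all its derivatives. This polynomial starts with $r^{-2}$, and the diagonal blocks of the leading coefficient are the matrices $D_\nu$.
\item[(b)] $Z\jr^2$ is bounded and $Z^*$ is $H_\cF$-compact. The operator $H_\cF$ is bounded from below, and $\inf\sigma_{\rm ess}(H_\cF)>E$.
\item[(c)] On $\cK$ the equivalence is given by $J$ plus finitely many terms $\langle g_i,\cdot\rangle\Psi_i$, where $e^{cr}g_i\in L^2$ and $\Psi_i\in\dom(H\oplus H_{\rm fin})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ be the spectral projection of $h$ onto the levels $\nu\le\nu_*$, and put $H_0:=H-V$. Let $\cF:=\cH\cap\ran((1-p)\otimes(1-p))$, with projection $\Pi_\cF$, and let $H_\cF$ be the compression of $H$ to $\cF$. Since $V\ge0$ has $H_0$-bound zero, $H_\cF$ is self-adjoint on $H^2\cap\cF$, and $H_\cF\ge2E_{\nu_*+1}>E$.

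The map $J_0$ sends $\cK$ isometrically onto the part of $\ran(p\otimes1)$ with the given angular momentum and parity. The preimage $\cK_0$ of $\ran(p\otimes p)$ has finite dimension and consists of exponentially decaying functions. Put $U:=J$ on $\cK_0^\perp$ and $U:=J_0$ on $\cK_0$. Then $U$ is an isometry, and $\ran U\oplus\cF$ is the sum of $\cH$ and a finite-dimensional space of functions with the opposite exchange symmetry. The compression of the Hamiltonian to this sum is therefore of the form $H\oplus H_{\rm fin}$. We set $T:=U^*HU$ and $Z:=\Pi_\cF HU=\Pi_\cF VU$. Property (c) is clear.

To prove (a), note that
\[
U^*H_0U=-\partial_r^2+\diag\big(E_{\nu_a}+\ell_a(\ell_a+1)r^{-2}-2r^{-1}\big).
\]
The operator $U^*VU$ is the sum of $J_0^*VJ_0$, $\sigma J_0^*V\sP J_0$ and a localised operator of finite rank. The second term is localised because the kernel $e^{-c(|x|+|y|)}|x-y|^{-1}$ is square integrable. The first term is multiplication by the bounded matrix $\langle\Phi_a,2|x-r\omega|^{-1}\Phi_b\rangle$. Only finitely many multipoles contribute to it, and the $\Phi_a$ decay exponentially. Its expansion begins with $2\delta_{ab}r^{-1}+\langle\Phi_a,2x\cdot\omega\,\Phi_b\rangle r^{-2}$, which gives (a).

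For (b), we have $\Pi_\cF J_0=0$, so $\Pi_\cF VJ_0=\Pi_\cF(V-2\langle y\rangle^{-1})J_0$. Moreover,
\[
\int|\Phi_a(x,\omega)|^2\,\big||x-r\omega|^{-1}-\jr^{-1}\big|^2\,dx\,d\omega\le c\jr^{-4}.
\]
Hence $Z\jr^2$ is bounded. It remains to check that $1_{\{r<R\}}J_0^*V$ is compact on $H^2(\R^6)$ for every $R$. This bounded operator only involves the region $|y|<R$, and its norm on functions supported in $|x|>R'$ tends to zero as $R'\to\infty$. Rellich's theorem therefore applies.
\end{proof}

\subsection{Elimination of the open channels}
Split $\cK=\cK_o\oplus\cK_c$ into the open channels and the remaining ones, and put $\cG:=\cK_c\oplus\cF$. Then
\[
\widehat H=\begin{pmatrix}B&\sC\\ \sC^*&A\end{pmatrix}\quad\text{in }\cK_o\oplus\cG,
\]
where $B=T_{oo}$ and $\sC q=T_{oc}f+Z_o^*\psi$ for $q=(f,\psi)\in\cG$. Proposition~\ref{prop:radial} gives
\begin{equation}\label{eq:C}
\|\sC q\|_\beta\le c\big(\|f\|_{\beta-2}+\|\psi\|\big),\qquad0\le\beta\le2 .
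\end{equation}
The next lemma is proved in Appendix~\ref{app:open}. Solutions are understood to lie locally in $\dom B$, and $\varphi^\top g$ stands for $\int_0^\infty\varphi^\top g\,dr$.

\begin{lem}\label{lem:open}
The reduction in Proposition~\ref{prop:radial} can be chosen so that the following holds for $\lm$ in a compact neighbourhood of $E$. There are a real symmetric operator $G(\lm)$, a real $m\times m$ matrix solution $\varphi(r,\lm)$ of $(B-\lm)\varphi=0$, and a continuous unitary matrix $\Omega(\lm)$ with these properties.
\begin{enumerate}
\item[(i)] For $\beta>1/2$, the operator $G(\lm):L^2_\beta\to L^2_{-\beta}$ is compact, and $G(\lm)$ and $\varphi(\cdot,\lm)\in L^2_{-\beta}$ are norm continuous in $\lm$. For $\beta>3/2$ they are of class $C^1$.
\item[(ii)] Let $g\in L^2_\beta$ be real, with $\beta>1/2$, and put $\xi:=\varphi^\top g$. The bounded real solutions of $(B-\lm)f=g$ are $f=G(\lm)g+\varphi\eta$ with $\eta\in\R^m$, and
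\[
f-\im\big(\se\,\Omega(\eta+i\xi)\big)\to0\qquad\text{as }r\to\infty .
\]
If $\beta=2$, this difference belongs to $L^2(1,\infty)$.
\item[(iii)] If $g\in L^2_2$ and $\varphi(\cdot,\lm)^\top g=0$, then $\langle g,G'(\lm)g\rangle\ge0$.
\end{enumerate}
\end{lem}

We choose $\lm_*$ so that $\bar I$ lies in this neighbourhood and $I$ contains no eigenvalue of $H_{\rm fin}$. Define
\[
F(\lm):=A-\lm-\sC^*G(\lm)\sC,\qquad\Gamma(\lm):=\sC^*\varphi(\cdot,\lm):\R^m\to\cG .
\]
By \eqref{eq:C}, the operator $\sC^*G(\lm)\sC$ is compact, and both it and $\Gamma(\lm)$ are $C^1$ in $\lm$ on $\bar I$.

The formula in Proposition~\ref{prop:radial}\,(c) extends to bounded radial functions and changes $Jf$ only by an element of the domain. Also, $(H-\lm)J(\chi\se c_+)$ is square integrable, so the remainder in Definition~\ref{def:S} lies in $\dom H$. The scattering states thus correspond to the solutions of
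\[
(B-\lm)f_o+\sC q=0,\qquad\sC^*f_o+(A-\lm)q=0,
\]
with $q\in\dom A$ and $f_o-\chi(\se c_+-\bar\se c_-)\in L^2$. By Lemma~\ref{lem:open}\,(ii), the first equation means that $f_o=-G(\lm)\sC q-\varphi\eta$. The system becomes
\begin{equation}\label{eq:red}
F(\lm)q=\Gamma(\lm)\eta,\qquad\xi:=\Gamma(\lm)^*q .
\end{equation}
Up to a common constant factor, the amplitudes are
\begin{equation}\label{eq:ampl}
c_+=\Omega(\eta+i\xi),\qquad c_-=\bar\Omega(\eta-i\xi).
\end{equation}
In particular, the eigenspace of $H$ at $\lm\in I$ is isomorphic to
\[
\cZ(\lm):=\ker F(\lm)\cap\ker\Gamma(\lm)^* .
\]

\section{The total phase}\label{sec:phase}

This section proves Theorem~\ref{thm:log}. We write $\kappa:=\sqrt{E-\lm}$. The maximal dimension of a subspace on which a quadratic form is negative is denoted by $\ind$.

\subsection{Asymptotics of the counting function}
We follow the bracketing scheme of \cite[Sec.~3.3]{KLO19}.

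\begin{prop}\label{prop:count}
Uniformly for $\lm\in I$,
\[
\ind F(\lm)=\frac s\pi|\ln\kappa|+O(1).
\]
In particular, $\sigma_{\rm ess}(F(\lm))\subset[\kappa^2,\infty)$.
\end{prop}

We need a variant of the estimate in \cite{KS88}, which is proved after the proposition.

\begin{lem}\label{lem:1D}
Let $d,b\in\R$ and let $\rho$ be large. The index of the form
\[
\int_\rho^\infty|f'|^2+\big(dr^{-2}+br^{-5/2}+\kappa^2\big)|f|^2\,dr,
\]
on $H^1_0(\rho,\infty)$ or on $H^1(\rho,\infty)$, equals $\pi^{-1}\sqrt{(-d-1/4)_+}\,|\ln\kappa|+O(1)$ for $0<\kappa\le1$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
For the lower bound, take $q=(f,0)$, where $f\in H^1_0(\rho,\infty)$ has components only in the channels with $\nu_a=n$. By \eqref{eq:C} with $\beta=3/4$,
\[
|\langle\sC q,G(\lm)\sC q\rangle|\le c\|f\|_{-5/4}^2 .
\]
The form of $F(\lm)$ is therefore at most
\[
\int_\rho^\infty|f'|^2+r^{-2}f\cdot D_nf+\big(cr^{-5/2}+\kappa^2\big)|f|^2\,dr .
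\]
We diagonalise $D_n$ and apply Lemma~\ref{lem:1D}.

For the upper bound, choose $\gamma_0>0$ such that $H_\cF-E\ge2\gamma_0$ on a subspace of finite codimension. The operators $G(\lm):L^2_{3/4}\to L^2_{-3/4}$, $\lm\in\bar I$, form a compact set of compact operators. Hence, by \eqref{eq:C},
\[
\langle\sC q,G(\lm)\sC q\rangle\le\gamma_0\|\psi\|^2+c\|f\|^2_{-5/4}
\]
on a subspace whose codimension is bounded uniformly in $\lm$. We also have $2|\langle Z_cf,\psi\rangle|\le\gamma_0\|\psi\|^2+c\|f\|_{-2}^2$. So, on a subspace of bounded codimension, the form of $F(\lm)$ is at least
\[
\int_0^\infty|f'|^2+f\cdot\big(\diag(E_{\nu_a})-\lm+\sV_{cc}-c\jr^{-5/2}\big)f\,dr .
\]
Insert a Neumann condition at a large $r=\rho$. The interval $(0,\rho)$ contributes a bounded index, because the corresponding form has discrete spectrum.

On $(\rho,\infty)$, write $f=(f_1,f_2)$ according to whether $\nu_a=n$ or $\nu_a>n$. The coupling between the two parts is at most
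\[
cr^{-2}|f_1||f_2|\le\tfrac12(E_{n+1}-E)|f_2|^2+c'r^{-4}|f_1|^2 .
\]
For large $\rho$ the terms containing $f_2$ then add up to a non-negative quantity. Lemma~\ref{lem:1D} applies to the terms containing $f_1$ and gives the upper bound.

Finally, $F(\lm)$ is a compact perturbation of $A-\lm$ and has finite index for every $\lm\in I$. Hence $\sigma_{\rm ess}(A)\subset[E,\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:1D}]
The two indices differ by at most one, so we use the Dirichlet condition. With $\tau=\ln r$ and $f=r^{1/2}g(\tau)$, the form becomes
\[
\int_{\ln\rho}^\infty|g'|^2+\big(d+\tfrac14+P(\tau)\big)|g|^2\,d\tau,\qquad P(\tau):=be^{-\tau/2}+\kappa^2e^{2\tau}.
\]
If $d\ge-1/4$, it is non-negative by Hardy's inequality, since $|b|e^{-\tau/2}\le\frac14(\tau-\ln\rho)^{-2}$ for large $\rho$.

Let $d+1/4=-s_0^2$ with $s_0>0$. The potential is positive beyond $\tau_1:=|\ln\kappa|+c$, and the $L^1$ norm of $P$ on $(\ln\rho,\tau_1)$ is bounded uniformly in $\kappa$. We bracket at $\tau_1$. The Pr\"ufer angle of a zero-energy solution, defined by $\tan\alpha=s_0g/g'$, satisfies $\alpha'=s_0-s_0^{-1}P\sin^2\alpha$. By oscillation theory, both bracketed problems have $s_0\tau_1/\pi+O(1)$ negative eigenvalues.
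\end{proof}

\subsection{From the counting function to the phase}
For $\lm\in I$ and $t\in\R$, put
\[
\fn(\lm,t):=\ind\big(F(\lm)-t\,\Gamma(\lm)\Gamma(\lm)^*\big),\qquad
\bar\fn(\lm):=\frac1\pi\int_\R\frac{\fn(\lm,t)}{1+t^2}\,dt .
\]
The function $\fn(\lm,\cdot)$ is non-decreasing, and its total variation is at most $m$.

\begin{prop}\label{prop:phase}
For $\lm\in I$, the matrix $S(\lm)$ is well defined and unitary, and $\cN(\lm)$ is finite. If $\delta_0$ is a continuous argument of $\det\Omega$ on $\bar I$, then
\[
\delta:=\delta_0+\pi(\bar\fn-\cN)
\]
is continuous on $I$ and satisfies $\det S=e^{2i\delta}$. Thus $\Xi=\delta_0+\pi\bar\fn$.
\end{prop}

\begin{proof}
Fix $\lm$, and let $\Lambda$ be the space of the real pairs $(\xi,\eta)$ that occur in \eqref{eq:red}. Since $F$ is symmetric, $\eta\cdot\tilde\xi=\xi\cdot\tilde\eta$ for any two such pairs. Since $F$ is Fredholm, a vector $\eta$ occurs exactly when it is orthogonal to $\Gamma^*\ker F$, and then $\xi$ is determined modulo $\Gamma^*\ker F$. So $\Lambda$ has dimension $m$ and is Lagrangian.

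Consequently there are an orthonormal basis $(v_i)$ of $\R^m$ and angles $\theta_i\in[0,\pi)$ such that the pairs $(\sin\theta_i\,v_i,\cos\theta_i\,v_i)$ span $\Lambda$. By \eqref{eq:ampl},
\[
S=\Omega\Big(\sum_ie^{2i\theta_i}v_iv_i^\top\Big)\Omega^\top .
\]
The space $\cZ(\lm)$ reduces $F-t\Gamma\Gamma^*$, which vanishes on it. On its orthogonal complement, the kernel of this operator has dimension $\#\{i:\cot\theta_i=t\}$. The derivative $-\Gamma\Gamma^*$ with respect to $t$ is negative definite on that kernel. Hence $\fn(\lm,t)$ is a constant integer plus $\#\{i:\cot\theta_i<t\}$, where $\cot0:=+\infty$. Integration gives $\pi\bar\fn\in\sum_i\theta_i+\pi\Z$, and so $\det S=e^{2i\delta_0+2\pi i\bar\fn}$.

Now let $\lm_0\in I$ and $l:=\dim\cZ(\lm_0)$. For all but finitely many $t$, the kernel of $F(\lm_0)-t\Gamma\Gamma^*$ is $\cZ(\lm_0)$. For $q$ in this space, Lemma~\ref{lem:open}\,(iii) gives
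\[
\langle q,\partial_\lm(F-t\Gamma\Gamma^*)q\rangle=-\|q\|^2-\langle\sC q,G'(\lm_0)\sC q\rangle\le-\|q\|^2 .
\]
By first-order perturbation theory, the operator is invertible in a punctured neighbourhood of $\lm_0$. Its index equals $\fn(\lm_0,t)$ on the left of $\lm_0$ and $\fn(\lm_0,t)+l$ on the right. In particular, the eigenvalues of $H$ do not accumulate at $\lm_0$. By dominated convergence, $\bar\fn$ is left continuous at $\lm_0$ and jumps there by $l$. The same is true of $\cN$, so $\delta$ is continuous.
\end{proof}

\subsection{Monotonicity and proof of Theorem~\ref{thm:log}}
The family $F(\lm)$ need not be monotone. This can be corrected by letting $t$ depend slightly on $\lm$.

\begin{lem}\label{lem:mono}
For every $t\in\R$ there is $M>0$ such that
\[
F_t(\lm):=F(\lm)-\big(t+M(\lm-E)\big)\Gamma(\lm)\Gamma(\lm)^*
\]
satisfies $\partial_\lm F_t(\lm)\le-1/2$ for $\lm$ close to $E$.
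\end{lem}

\begin{proof}
We evaluate everything at $\lm=E$. The columns of $\varphi$ are linearly independent, so there are $g_1,\dots,g_m\in C_0^\infty$ such that the vectors $\varphi^\top g_i$ form the standard basis of $\R^m$. For $q\in\cG$, put $\xi:=\Gamma^*q$. Lemma~\ref{lem:open}\,(iii) applies to $\sC q-\sum_i\xi_ig_i$. Together with \eqref{eq:C} and $|\xi|\le c\|q\|$, it gives $\langle\sC q,G'\sC q\rangle\ge-c|\xi|\|q\|$. Therefore
\[
-\langle q,\partial_\lm F_t\,q\rangle\ge\|q\|^2-c_t|\xi|\|q\|+M|\xi|^2\ge\tfrac34\|q\|^2
\]
for $M=c_t^2$. The claim follows because $\partial_\lm F_t$ is norm continuous.
\end{proof}

It follows that $\fn_t(\lm):=\ind F_t(\lm)$ is non-decreasing near $E$, and that it jumps at $\lm$ by $\dim\ker F_t(\lm)$. Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:nt}
\fn_t(\lm)=\frac s\pi|\ln\kappa|+O(1).
\end{equation}
Fix $N\ge1$ and put $t_i:=\cot(\pi(i-\frac12)/N)$ for $1\le i\le N$. These points lie in the interiors of $N$ intervals of equal measure for $dt/(1+t^2)$. Since $\fn(\lm,\cdot)$ has total variation at most $m$, for $\lm$ close to $E$ we have
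\begin{equation}\label{eq:Riemann}
\Big|\bar\fn(\lm)-\frac1N\sum_{i=1}^N\fn_{t_i}(\lm)\Big|\le\frac mN .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The preliminary assertions are contained in Proposition~\ref{prop:phase}. Since $|\bar\fn-\ind F|\le m$, part (ii) follows from Proposition~\ref{prop:count}.

If $s=0$, each $\fn_t$ is bounded and monotone near $E$, hence eventually constant. Every eigenvalue of $H$ near $E$ is a jump point of $\fn_0$, so $\cN$ is bounded. By \eqref{eq:Riemann} with $N$ arbitrarily large, $\bar\fn$ has a limit at $E$. This proves (i).
\end{proof}

\section{The geometric law}\label{sec:geom}

From now on we are in the setting of Theorem~\ref{thm:GD}. There is one open channel, so $\Gamma(\lm)$ is a vector. All the channels of $\cK_c$ belong to the level $E=E_2$. Let $u$ be a unit eigenvector of $D_2$ with eigenvalue $-1/4-s^2$. We write $F_t(\lm)=A-\lm-K_t(\lm)$, so that
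\[
K_t(E)=\sC^*\big(G(E)+t\varphi\varphi^\top\big)\sC .
\]

\subsection{Jumps of the counting function}
Let $\cX_0$ be the space of pairs $(f,\psi)$ such that $\psi\in\dom H_\cF$, $f$ lies locally in $\dom T_{cc}$, and
\[
r^{-3/4}f,\quad r^{1/4}f',\quad r^{5/4}f''\in L^2(1,\infty).
\]
We give it its natural norm. Let $\cX$ be the direct sum of $\cX_0$ and the two-dimensional space of pairs
\[
\big(\chi\,r^{1/2}(a\cos(s\ln r)+b\sin(s\ln r))u,\ 0\big),\qquad a,b\in\R .
\]
If $q\in\cX$ has $(a,b)\ne0$, its \emph{phase} is the number $\vartheta$, defined modulo $\pi$, for which $(a,b)$ is proportional to $(\sin\vartheta,\cos\vartheta)$.

Put $\cY:=L^2_{5/4}\oplus\cF$. The inner product of $\cG$ extends to a pairing of $\cY$ with $\cX$. By Proposition~\ref{prop:radial} and \eqref{eq:C} with $\beta=3/4$, the operators $F(E)$ and $F_t(E)$ extend to bounded maps $\cX\to\cY$. Integration by parts gives
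\begin{equation}\label{eq:Green}
\langle F(E)q,\tilde q\rangle-\langle q,F(E)\tilde q\rangle=s(a\tilde b-b\tilde a),\qquad q,\tilde q\in\cX,
\end{equation}
and the same formula holds for $F_t(E)$.

We also use the Macdonald function of imaginary order \cite[\S10.45]{DLMF}. A multiple $Y$ of $z^{1/2}\mathrm K_{is}(z)$ solves $-Y''-(\frac14+s^2)z^{-2}Y=-Y$, decays exponentially at infinity, and satisfies
\begin{equation}\label{eq:Bessel}
Y(z)=z^{1/2}\sin(s\ln z-\gamma)+O(z^{5/2}),\qquad z\to0,
\end{equation}
where the real constant $\gamma$ depends only on $s$. This expansion may be differentiated.

\begin{prop}\label{prop:jumps}
For every $t\in\R$ there is $\vartheta_t\in\R$ such that, for every $\eps>0$ and all $\lm$ close enough to $E$,
\begin{equation}\label{eq:floor}
\Big\lfloor\frac{s|\ln\kappa|+\vartheta_t-\eps}\pi\Big\rfloor\le\fn_t(\lm)\le\Big\lfloor\frac{s|\ln\kappa|+\vartheta_t+\eps}\pi\Big\rfloor .
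\end{equation}
If $q\in\cX$ solves $F_t(E)q=0$ and has phase $\vartheta$, then $\vartheta_t\in\vartheta+\gamma+\pi\Z$.
\end{prop}

The proposition rests on two lemmas, which we prove afterwards.

\begin{lem}\label{lem:threshold}
For every $t$, the equation $F_t(E)q=0$ has a solution $q\in\cX\setminus\cX_0$.
\end{lem}

\begin{lem}\label{lem:quasi}
Let $q$ be such a solution, with phase $\vartheta$. Define $\kappa_j$ by $-s\ln\kappa_j=\pi j-\vartheta-\gamma$. Then
\[
\operatorname{dist}\big(0,\sigma(F_t(E-\kappa_j^2))\big)=o(\kappa_j^2),\qquad j\to\infty .
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:jumps}]
The essential spectrum of $F_t(E-\kappa_j^2)$ lies above $\kappa_j^2$. So, by the two lemmas, one of the min-max values of this operator is $o(\kappa_j^2)$. That min-max value is continuous in $\lm$ and, by Lemma~\ref{lem:mono}, decreases at a rate of at least $1/2$. It therefore vanishes at a point $E-\kappa_j^2(1+o(1))$, which is a jump point of $\fn_t$.

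These points are distinct for large $j$, and they already account for an increase of $\frac s\pi|\ln\kappa|+O(1)$. By \eqref{eq:nt}, the total size of all the remaining jumps is bounded. Hence, close to $E$, these are the only jumps and each has size one. This gives \eqref{eq:floor} with a suitable $\vartheta_t\in\vartheta+\gamma+\pi\Z$. Since \eqref{eq:floor} determines $\vartheta_t$, the last assertion holds for every solution that has a phase.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Let $T_0$ be $-\partial_r^2$ plus the potential that equals $\diag(\ell_a(\ell_a+1))r^{-2}$ on $(0,1)$ and $D_2r^{-2}$ on $(1,\infty)$. We regard it as a map between the first components of $\cX$ and $\cY$. Let $l$ be the number of channels in $\cK_c$.

On $(0,1)$ the equation $T_0f=g$ is always solvable, with an $l$-dimensional family of regular solutions. On $(1,\infty)$, the substitution in Lemma~\ref{lem:1D} turns it into the scalar equations
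\[
-g_j''+(d_j+\tfrac14)g_j=w_j,\qquad e^{\tau/4}w_j\in L^2 .
\]
By Proposition~\ref{prop:dipole}, the characteristic roots are $\pm is$ for one equation, and real of modulus at least $3/2$ for the others. None has real part $-1/4$, so every equation has a solution with $e^{\tau/4}g_j\in H^2$. The homogeneous solutions allowed in $\cX$ form a space of dimension $(l-1)+2$. Matching at $r=1$ imposes $2l$ conditions. Thus $T_0$ is Fredholm, with index $l+(l+1)-2l=1$.

The operator $H_\cF-E$ is Fredholm with index zero. So the triangular operator
\[
(f,\psi)\mapsto\big(T_0f+Z_c^*\psi,\ (H_\cF-E)\psi\big)
\]
from $\cX$ to $\cY$ is Fredholm with index one. It differs from $F_t(E)$ by a compact operator. Indeed, $T_{cc}-E-T_0$ and $Z_c$ are compact on $\cX$ by Proposition~\ref{prop:radial} and Rellich's theorem, and $K_t(E)$ factors through a compact map $L^2_{3/4}\to L^2_{-3/4}$. Hence $F_t(E)$ has Fredholm index one.

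Let $l_0$ be the dimension of $\cX_0\cap\ker F_t(E)$. By \eqref{eq:Green}, this space annihilates the range of $F_t(E)$. The range thus has codimension at least $l_0$, and the kernel has dimension at least $l_0+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quasi}]
Write $\kappa=\kappa_j$, $\lm=E-\kappa^2$ and $q=(f,\psi)$. After normalisation,
\[
f=\chi wu+f_0,\qquad w:=r^{1/2}\sin(s\ln r+\vartheta),\qquad(f_0,\psi)\in\cX_0 .
\]
Put $k(r):=(-1)^j\kappa^{-1/2}Y(\kappa r)$ and $T_\infty:=-\partial_r^2+D_2r^{-2}$. Then $T_\infty(wu)=0$ and $T_\infty(ku)=-\kappa^2ku$. By \eqref{eq:Bessel} and the choice of $\kappa_j$, we have $k-w=O(\kappa^2r^{5/2})$ for $r\le1/\kappa$, and each derivative gains a factor $r^{-1}$.

\emph{The trial vector.} Let $\rho:=\kappa^{-9/10}$ and $\chi_\rho(r):=\chi(r/\rho)$, and put $v:=\chi_\rho(ku-f)$. We split $v$ into the parts coming from $k-w$ and from $f_0$. For the first part we distinguish $r\le1/\kappa$ from $r\ge1/\kappa$. This gives
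\begin{equation}\label{eq:v}
\|r^{-2}v\|+\|r^{-1}v'\|+\|v''\|=O(\kappa)+O(\rho^{-5/4})=O(\kappa).
\end{equation}
Let $\Pi_0$ be the projection onto $\ker(H_\cF-E)$, and put
\[
\psi_1:=-(H_\cF-E+\Pi_0)^{-1}Z_cv .
\]
The functions $\kappa^{-1}\jr^{-2}v$ are bounded in $L^2$ and supported in $(\rho,\infty)$, so they tend weakly to zero. Hence $\kappa^{-1}\psi_1$ tends weakly to zero in $\dom H_\cF$. By compactness,
\begin{equation}\label{eq:psi1}
\|\Pi_0\psi_1\|+\|Z_c^*\psi_1\|+\|K_t(E)(0,\psi_1)\|=o(\kappa).
\end{equation}
Our trial vector is $q_\kappa:=(f+v,\psi+\psi_1)$. Since $f+v=(1-\chi_\rho)f+\chi_\rho ku$, it belongs to $\dom A$, and $\|q_\kappa\|\ge c\kappa^{-1}$. It therefore suffices to show that
\[
F_t(\lm)q_\kappa=F_t(E)(v,\psi_1)+\kappa^2q_\kappa-\big(K_t(\lm)-K_t(E)\big)q_\kappa
\]
has norm $o(\kappa)$. Apart from the terms in \eqref{eq:psi1}, there are four contributions.

\emph{The radial operator.} We have
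\[
T_\infty v+\kappa^2(f+v)=\kappa^2(1-\chi_\rho)f+[T_\infty,\chi_\rho](k-w)u-T_\infty(\chi_\rho f_0).
\]
The norm of the right-hand side is $O(\kappa^2\rho+\rho^{-5/4})=o(\kappa)$. Moreover, $(T_{cc}-E-T_\infty)v=O(\kappa/\rho)$ by \eqref{eq:v}.

\emph{The component in $\cF$.} By the choice of $\psi_1$,
\[
Z_cv+(H_\cF-E)\psi_1+\kappa^2(\psi+\psi_1)=-\Pi_0\psi_1+O(\kappa^2)=o(\kappa).
\]

\emph{The term $K_t(E)(v,0)$.} Up to an exponentially small error, $\sC(v,0)$ equals $g:=\sV_{oc}v$. Since $E-E_1=3/4$, we can write
\[
(B-E)g=\tilde g-\tfrac34g,\qquad\tilde g:=-g''+\sV_{oo}g+W_{oo}g .
\]
By \eqref{eq:v}, $\|g\|=O(\kappa)$ and $\|\tilde g\|_{3/4}=O(\rho^{-5/4}\kappa)$. The function $g$ lies in $L^2_{3/4}$ and tends to zero at infinity. So Lemma~\ref{lem:open}\,(ii) gives $g=G(E)(\tilde g-\frac34g)$ and $\varphi^\top(\tilde g-\frac34g)=0$. Hence
\[
\big(G(E)+t\varphi\varphi^\top\big)g=\tfrac43\Big[\big(G(E)+t\varphi\varphi^\top\big)\tilde g-g\Big].
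\]
By \eqref{eq:C}, $\sC^*$ is bounded on $L^2_{-2}$. As $g$ is supported in $(\rho,\infty)$, we obtain $K_t(E)(v,0)=O(\rho^{-5/4}\kappa)$.

\emph{The change of energy.} By Lemma~\ref{lem:open}\,(i) and \eqref{eq:C} with $\beta=7/4$,
\[
\|(K_t(\lm)-K_t(E))q_\kappa\|\le c\kappa^2\big(\|f+v\|_{-1/4}+\|\psi+\psi_1\|\big)=O(\kappa^{5/4}).
\]
All the contributions are $o(\kappa)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:GD}}
If $t<\tilde t$, then $\fn_t\le\fn_{\tilde t}\le\fn_t+1$ near $E$. By \eqref{eq:floor},
\begin{equation}\label{eq:order}
\vartheta_t\le\vartheta_{\tilde t}\le\vartheta_t+\pi .
\end{equation}
Define
\[
\Theta(X):=\int_\R\Big\lfloor\frac{X+\vartheta_t}\pi\Big\rfloor\frac{dt}{1+t^2}.
\]
By \eqref{eq:order}, $\Theta(X)/\pi$ differs by at most $1/N$ from the mean of $\lfloor(X+\vartheta_{t_i})/\pi\rfloor$ over the points $t_i$ in \eqref{eq:Riemann}. We combine this with \eqref{eq:Riemann} and \eqref{eq:floor}, taking $N$ large. For every $\eps>0$ and all $\lm$ close to $E$, we get
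\[
\Theta(s|\ln\kappa|-\eps)-\eps\le\pi\bar\fn(\lm)\le\Theta(s|\ln\kappa|+\eps)+\eps .
\]
Now $\Xi=\delta_0+\pi\bar\fn$, and $\delta_0$ is continuous at $E$. To prove \eqref{eq:GD}, it remains to show that $\Theta(X)=\mathrm{const}+\Theta_\mu(X+X_*)$.

Let $\Lambda_*\subset\R^4$ be the space of the quadruples $(a,b,\xi,\eta)$ that come from solutions $q\in\cX$ of $F(E)q=\Gamma(E)\eta$, with $\xi:=\langle\Gamma(E),q\rangle$. By \eqref{eq:Green}, any two of its elements satisfy
\begin{equation}\label{eq:iso}
\eta\tilde\xi-\xi\tilde\eta=s(a\tilde b-b\tilde a).
\end{equation}
The solutions of $F_t(E)q=0$ are those with $\eta=t\xi$. There are two cases.

\emph{Case 1: some non-zero element of $\Lambda_*$ has $\xi=\eta=0$.} The corresponding $q$ has a phase and solves $F_t(E)q=0$ for all $t$. So $\vartheta_t$ is constant modulo $\pi$, and $\Theta(X)=\mathrm{const}+\pi\lfloor(X+\vartheta_0)/\pi\rfloor$. This is the required form with $\mu=0$.

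\emph{Case 2: the projection of $\Lambda_*$ to the $(\xi,\eta)$-plane is injective.} Lemma~\ref{lem:threshold} with $t=0$ and $t=1$ shows that it is also onto. Thus $(a,b)=\mathbf M(\xi,\eta)$ for a matrix $\mathbf M$, which is invertible by \eqref{eq:iso}. Modulo $\pi$, the number $\vartheta_t-\gamma$ is the phase of $\mathbf M(1,t)$. This phase maps $\R$ homeomorphically onto $\R/\pi\Z$ minus a point.

A discontinuity of $t\mapsto\vartheta_t$ would therefore be a jump by $\pi$. By \eqref{eq:order}, the function would then be constant on both sides of it, which is impossible. So $\vartheta_t$ increases continuously through an open interval of length $\pi$.

It follows that $\Theta$ is continuous and strictly increasing, and that $\cot\Theta(X)=t$ whenever $X+\vartheta_t\in\pi\Z$. In other words,
\[
(\sin\Theta(X),\cos\Theta(X))\quad\text{is proportional to}\quad\mathbf M^{-1}\big(-\sin(X+\gamma),\cos(X+\gamma)\big).
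\]
Thus $\Theta$ is an increasing lift of the action of an invertible matrix on directions. The singular value decomposition of that matrix gives the required form, with $\mu\in(0,1]$ the ratio of the singular values.

Finally, an eigenvalue of $H$ near $E$ is a jump point of both $\fn_0$ and $\fn_1$. In Case 2 we have $\vartheta_0-\vartheta_1\notin\pi\Z$. By \eqref{eq:floor}, these two functions then have no common jump point close to $E$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
There is $X_\theta$ such that $\delta_*+\Theta_\mu(X)$ is smaller than $\theta$ for $X<X_\theta$ and larger than $\theta$ for $X>X_\theta$. Since $\Theta_\mu(X+\pi)=\Theta_\mu(X)+\pi$, inequality \eqref{eq:GD} gives $X(\lm_j)=X_\theta+\pi j+o(1)$. This is the stated asymptotics. If $\lm_j$ is not an eigenvalue, then $\Xi$ is continuous at $\lm_j$, and so $\Xi(\lm_j)=\theta+\pi j$.
\end{proof}

\appendix
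\section{The open channels}\label{app:open}

We prove Lemma~\ref{lem:open} by the usual stationary method.

\emph{The local operator.} Let $B_0$ be obtained from $B$ by dropping $W_{oo}$ and, on $(0,1)$, the bounded part of $\sV_{oo}$ described in Proposition~\ref{prop:radial}\,(a). Then $W_0:=B-B_0$ is localised.

For $r\ge1$, the equation $(B_0-\lm)f=0$ has a matrix solution $\tilde\se=(1+O(1/r))\se$ that is $C^1$ in $\lm$, with $\partial_\lm\tilde\se=O(r)$. To construct its column $a$, insert $e^{ik_ar}\sum_{j=0}^4c_jr^{-j}$ into the equation. The components of $c_j$ in the level $\nu_a$ are determined by a recursion with divisors $2ik_aj$. The other components are determined by a recursion with divisors $E_{\nu_b}-E_{\nu_a}$. The residual is $O(r^{-5})$. It is removed by a Volterra equation, which can be differentiated in $\lm$.

Variation of constants shows that every solution of $(B_0-\lm)f=g$ with $g\in L^1(1,\infty)$ satisfies
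\begin{equation}\label{eq:voc}
f=\tilde\se c_+-\overline{\tilde\se}c_-+O\Big(\int_r^\infty|g|\Big),
\end{equation}
with the corresponding formula for $f'$. We call $f$ \emph{outgoing} if $c_-=0$. An outgoing solution of the homogeneous equation that is regular at $0$ has $c_+=0$, by the constancy of its Wronskian with $\bar f$. So it vanishes.

The outgoing Green kernel $G_0(r,r';\lm)$, built from $\tilde\se$ and the regular solutions, therefore exists. On $(0,1)^2$, where the system is decoupled, it is a diagonal matrix of scalar Green kernels plus a product of regular solutions. The kernel is bounded, and its derivative in $\lm$ is $O(1+r+r')$. Hence $G_0(\lm):L^2_\beta\to L^2_{-\beta}$ is Hilbert--Schmidt and continuous in $\lm$ for $\beta>1/2$, and it is $C^1$ for $\beta>3/2$.

\emph{Removal of an eigenvalue.} The operator $1+G_0(\lm)W_0$ is Fredholm with index zero on $L^2_{-\beta}$. Its kernel consists of the outgoing solutions of $(B-\lm)f=0$. Green's formula gives $c_+=0$ for them, and then \eqref{eq:voc} gives exponential decay. So this kernel is the eigenspace of $B$ at $\lm$.

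Suppose that $E$ is an eigenvalue of $B$, with eigenprojection $\Pi$, extended by zero to $\cK$. We move the finite-dimensional space $\ran\Pi$ from $\cK$ to $\cF$. In its place we put a decoupled copy on which the Hamiltonian is zero, and we include this copy in $H_{\rm fin}$. The new blocks are $(1-\Pi)T(1-\Pi)$ and $(Z(1-\Pi),\Pi T(1-\Pi))$, and $H_\cF$ is enlarged by finitely many dimensions. The functions in $\ran\Pi$ and in $\ran T\Pi$ decay exponentially, so Proposition~\ref{prop:radial} remains valid. The new open block is $B-E\Pi$, which does not have the eigenvalue $E$.

We may thus assume that $1+G_0(\lm)W_0$ is invertible for $\lm$ near $E$. Then $G_+:=(1+G_0W_0)^{-1}G_0$ gives the unique outgoing solution of $(B-\lm)f=g$, and it has the same regularity as $G_0$. By Green's formula its kernel is symmetric. We put $G:=\re G_+$, with the real part taken in the kernel.

\emph{Proof of {\rm(i)} and {\rm(ii)}.} The operator $1-G_+W_0$ maps the regular solutions for $B_0$ bijectively onto the bounded ones for $B$. So the latter form an $m$-dimensional space, which has a real basis $\varphi$ of class $C^1$ in $\lm$. We have $\varphi-\im(\se\Omega)\to0$ for some complex matrix $\Omega$. This matrix is injective on $\R^m$, because $B$ has no eigenvalue near $E$. Green's formula shows that $\Omega^*\Omega$ is real. After a real orthonormalisation of the basis, $\Omega$ is therefore unitary. This proves (i).

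If $G_+g-\se c_+\to0$, Green's formula for $\varphi$ and $G_+g$ gives $\varphi^\top g=\Omega^*c_+$. Taking real parts, we find $Gg-\re(\se\Omega)\xi\to0$, which is the asymptotics in (ii). Hardy's inequality gives
\begin{equation}\label{eq:Hardy}
\Big\|r\int_r^\infty|g|\Big\|\le c\|g\|_2 .
\end{equation}
Together with \eqref{eq:voc} and $\tilde\se-\se=O(1/r)$, this yields the last assertion of (ii).

\emph{Proof of {\rm(iii)}.} Put $f:=G(\lm)g$. Its amplitudes vanish, so $f\in L^2_1$ by \eqref{eq:voc} and \eqref{eq:Hardy}. For $\lm'$ near $\lm$ we have $(B-\lm')f=g-(\lm'-\lm)f$, and $f$ tends to zero at infinity. By (ii),
\[
G(\lm')g-G(\lm)g=(\lm'-\lm)G(\lm')f .
\]
We pair this with $g$, divide by $\lm'-\lm$ and let $\lm'\to\lm$. The result is $\langle g,G'(\lm)g\rangle=\|f\|^2\ge0$. \qed

\section{The dipole matrix}\label{app:dipole}

We prove Proposition~\ref{prop:dipole}. Let $\phi_0$ be the real normalised $ns$ state of hydrogen, and let $\phi_1,\phi_2,\phi_3$ be the real $np$ states directed along the axes. With suitable signs \cite[\S63]{BS57},
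\[
\langle\phi_j,x_i\phi_0\rangle=b_n\delta_{ij},\qquad b_n:=\tfrac{\sqrt3}2\,n\sqrt{n^2-1}\ge3 .
\]
For $L=0$ and even parity, consider the functions $(4\pi)^{-1/2}\phi_0$ and $(4\pi)^{-1/2}\sum_i\phi_i\omega_i$. The compression of $D_n$ to their span has diagonal entries $0$ and $2$ and off-diagonal entries $2b_n$. Its lowest eigenvalue is $1-\sqrt{1+4b_n^2}<-1/4$, so $s>0$. For large $L$ the matrix $D_n$ is positive, because $\ell_a\ge L-n+1$ and the compression of $x$ to the level $n$ is bounded. This proves (i).

Now let $n=2$ and let the parity be $(-1)^L$. The only open channel is the ground state with $\ell_a=L$. The space $\mathcal C_2$ is spanned by the $2s$ channel $\phi_0Y_{L0}$ and by the $2p$ channels with $\ell_a=L\pm1$, where $L-1$ is omitted if $L=0$.

The projection of $2x\cdot\omega\,\phi_0Y_{L0}$ onto the level is $6\sum_i\phi_i\omega_iY_{L0}$. Its components with $\ell_a=L-1$ and $\ell_a=L+1$ have squared norms $36L/(2L+1)$ and $36(L+1)/(2L+1)$. By parity, $x\cdot\omega$ has no other matrix elements. The diagonal entries of $D_2-L(L+1)$ are $0$, $-2L$ and $2L+2$. Its characteristic polynomial is therefore
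\[
z\big(z^2-2z-4L(L+1)-36\big),
\]
without the factor $z$ if $L=0$. The eigenvalues of $D_2$ are
\[
L(L+1)+1\pm\sqrt{(2L+1)^2+36}\qquad\text{and, for }L\ge1,\quad L(L+1).
\]
The lowest one equals $1-\sqrt{37}$, $3-\sqrt{45}$ and $7-\sqrt{61}$ for $L=0$, $1$ and $2$, and each of these is below $-1/4$. It is positive for $L\ge3$. The other eigenvalues are at least $2$. This proves (ii). \qed

\end{document}
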